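\documentclass{article}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{The zero-rate threshold of low-power error-correcting cooling codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(n,t,w,e)$ low-power error-correcting cooling (LPECC) code sends a message over $n$ wires, switches at most $w$ of them and none of the $t$ hottest, and corrects $e$ errors. Only the encoder knows which wires are hot. Previous tight bounds with errors concern fixed $w$, where the rate tends to zero. We consider $(t,w,e)\approx(\tau n,\omega n,\eps n)$ and determine, for every alphabet size, exactly when a positive rate is possible. For binary codes the condition is $\eps<\omega(1-\frac{\omega}{1-\tau})$ if $\omega\le\frac{1-\tau}{2}$, and $\eps<\frac{1-\tau}{4}$ otherwise. This is the threshold one would have if the decoder also knew the hot wires. More strongly, for all parameters, LPECC codes attain the Gilbert--Varshamov bound for constant-weight codes of length $n-t$ up to a factor $2^{O(\sqrt n)}$. We also give explicit codes of positive rate, with polynomial-time encoding and decoding, at every point below the threshold. As an application, we find the zero-rate threshold of error-correcting write-once memory codes for every number of writes.
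\end{abstract}

\section{Introduction}

Every state transition on a wire of an on-chip bus consumes power and heats that wire. Chee, Etzion, Kiah and Vardy~\cite{CEKV} proposed to control both effects by coding, and to protect the data against errors at the same time. The transmitted word records which wires switch. An $(n,t,w,e)$ \emph{low-power error-correcting cooling (LPECC) code} is a scheme on $n$ wires with three properties:
\begin{itemize}
\item Property $\bm A(t)$: whichever $t$ wires are currently the hottest, none of them switches;
\item Property $\bm B(w)$: at most $w$ wires switch in a transmission;
\item Property $\bm C(e)$: the message can be recovered after any $e$ errors, without knowledge of the hot wires.
\end{itemize}
The basic problem is to determine $C(n,t,w,e)$, the largest possible number of messages. The following is known.
\begin{itemize}
\item Fixed $w$ and $e$: extending results of Liu and Ji, Zhao and Zhang~\cite{ZZ} proved that $C(n,t,w,e)\sim\binom{n}{w-e}/\binom{w+t}{w-e}$ for fixed $t$ whenever $2\binom{w}{w-e}\ge\binom{w-t-1}{w-e}+\binom{w+t}{w-e}$, and found exact values for $e=w-2$. Further tight bounds for $e=w-2$ and $e=w-3$ appear in~\cite{LTZZZ,LZYZJ,TH}. Such codes carry $O(\log n)$ bits on $n$ wires.
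\item Linear $w$ and $e=0$: the codes of~\cite{CEKV} have asymptotically optimal rate when $t\le0.687n$ and $w\ge(n-t)/2$; see also~\cite{CEKVW}.
\item Arbitrary $w$ and $e$: constructions based on linear codes are given in~\cite{CEKV,CEKVW}. Zhao and Zhang~\cite{ZZ} showed that every constant-weight code of length $n$, weight $w+t$ and distance $2(e+t)+1$ yields an LPECC code of the same size. By the Plotkin bound, this gives rate zero once $e+t\ge n/4$.
\end{itemize}

A bus is meant to carry a number of bits proportional to its width. We therefore ask when Properties $\bm A(t)$, $\bm B(w)$ and $\bm C(e)$ are compatible with a positive rate, and how large that rate can be. There is a natural benchmark. If the decoder were told the hot wires, both sides could discard them and use an ordinary code of length $n-t$. We show that the zero-rate threshold and the Gilbert--Varshamov (GV) bound of this easier problem both hold without that knowledge. Our results are as follows; (i)--(iii) are proved for all alphabet sizes.
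\begin{enumerate}[(i)]
\item Let $(t,w,e)=(\lfloor\tau n\rfloor,\lfloor\omega n\rfloor,\lfloor\eps n\rfloor)$ with $0\le\tau<1$ and $0<\omega\le1$. Then $C(n,t,w,e)$ grows exponentially if and only if
\[
\eps<\eps^*:=\begin{cases}\omega\left(1-\dfrac{\omega}{1-\tau}\right)&\text{if }\omega\le(1-\tau)/2,\\[2ex](1-\tau)/4&\text{if }\omega\ge(1-\tau)/2,\end{cases}
\]
and it is bounded if $\eps>\eps^*$ (Theorem~\ref{thm-threshold}).
\item For all $n,t,w,e$ with $t+w\le n$,
\[
C(n,t,w,e)\ge2^{-O(\sqrt n)}\,\frac{\binom{n-t}{w}}{\sum_{i=0}^{e}\binom wi\binom{n-t-w}{i}}
\]
(Theorem~\ref{thm-gv}). The fraction is the GV bound for constant-weight codes of length $n-t$. An exponentially better bound would give an exponential improvement of the GV bound for ordinary codes (Remark~\ref{rmk-barrier}).
\item For every $\eps<\eps^*$ there are LPECC codes of positive rate that can be constructed, encoded and decoded in deterministic polynomial time (Theorem~\ref{thm-explicit}).
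\item The zero-rate threshold of $k$-write error-correcting write-once memory codes is $\eps_k$, where $\eps_1=1/4$ and $\eps_{k+1}=\eps_k(1-\eps_k)$ (Theorem~\ref{thm-wom}).
\end{enumerate}

The closest earlier model is the memory with stuck cells of Kuznetsov and Tsybakov~\cite{KT}, since a hot wire behaves like a cell stuck at zero. Codes for such memories with errors were studied by Tsybakov~\cite{Tsy}, Bassalygo and Pinsker~\cite{BP}, Heegard~\cite{Hee} and Blinovsky~\cite{Bli}. That model has no weight constraint. The standard construction from nested linear codes has rate $1-\tau-H(2\eps)$, where $H$ is the binary entropy function. We have not had access to the full texts of~\cite{BP,Bli}, and we claim no priority for our rate formula in the special case where the weight constraint is inactive.

We use several ideas from this literature. Giving each message a random collection of auxiliary words goes back to~\cite{KT,GP}. Leaving some stuck cells unmasked and counting them as errors appears in~\cite{Hee,APTW}, and letting the auxiliary word look like channel noise on those cells follows Heegard and El Gamal~\cite{HE}. To these we add a tournament on the auxiliary words, of the kind studied by Erd\H{o}s~\cite{Erd}. For each pair of words, the tournament decides which of the two is responsible for keeping away from the other. It also lets the decoder single out the transmitted word from a list. In contrast to list decoding with side information~\cite{Gur}, no noiseless side channel is needed.

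Section~\ref{sec-pre} contains definitions and upper bounds. The GV bound is proved in Section~\ref{sec-gv}, and the thresholds are derived in Section~\ref{sec-threshold}. Section~\ref{sec-explicit} gives the explicit codes, and Section~\ref{sec-conclusion} lists some open problems.

\section{Preliminaries}\label{sec-pre}

Let $[n]=\{1,\dots,n\}$ and $Q=\{0,1,\dots,q-1\}$ with $q\ge2$. For $\bm x,\bm y\in Q^n$, we write $\supp(\bm x)$ for the support, $|\bm x|$ for the weight and $d(\bm x,\bm y)$ for the Hamming distance. For $T\subset[n]$, the word $\bm x\setminus T$ is obtained from $\bm x$ by setting the coordinates in $T$ to zero. Logarithms written $\log$ are binary. A \emph{tournament} is an orientation of a complete graph; we say that $v$ \emph{beats} $v'$ if the edge between them is directed from $v$ to $v'$. Throughout the paper,
\[
m:=n-t.
\]

\subsection{Combinatorial characterization of LPECC codes}

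We use the $q$-ary definitions of~\cite{ZZ}.

\begin{definition}
An $(n,t,w,e)_q$-LPECC code of size $b$ is a collection of codesets $\PP_1,\dots,\PP_b\subset Q^n$ such that
\begin{enumerate}[(1)]
\item for every $i\in[b]$ and $T\in\binom{[n]}{t}$, some $\bm x\in\PP_i$ satisfies $\supp(\bm x)\cap T=\emptyset$;
\item every word in every codeset has weight at most $w$;
\item $d(\bm x,\bm y)\ge2e+1$ whenever $\bm x\in\PP_i$, $\bm y\in\PP_j$ and $i\ne j$.
\end{enumerate}
If all weights equal $w$, it is a constant-power error-correcting cooling (CPECC) code.
\end{definition}

The maximum sizes are denoted by $C_q(n,t,w,e)$ for LPECC codes and $C'_q(n,t,w,e)$ for CPECC codes. Thus $C=C_2$, and $C_q(n,t,w,e)\ge C'_q(n,t,v,e)$ for all $v\le w$.

\subsection{Bounds from ordinary codes}

Let $A_q(m,d,w)$ be the maximum size of a code in $Q^m$ with constant weight $w$ and minimum distance at least $d$. There are $S_q(m,w):=\binom mw(q-1)^w$ words of weight $w$ in $Q^m$. The number of them within distance $2e$ of a given one is
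\begin{equation}\label{eq-V}
V_q(m,w,e):=\sum_{2i+j\le2e}c_{ij}\binom{m-w}{i},\qquad c_{ij}:=\binom wi\binom{w-i}{j}(q-1)^i(q-2)^j.
\end{equation}
Here $i$ nonzero symbols become zero, $j$ nonzero symbols become other nonzero symbols, and $i$ zeros become nonzero. The sum is over $i,j\ge0$ with $i+j\le w$, and $0^0=1$. The GV bound states that $A_q(m,2e+1,w)\ge S_q(m,w)/V_q(m,w,e)$.

Given an LPECC code of size $b$, fix one set $T$, take from each codeset a word vanishing on $T$, and delete the coordinates in $T$. We call the result a \emph{projected code}. It has $b$ words, length $m$, weights at most $w$ and distance at least $2e+1$. Hence
\begin{equation}\label{eq-upper}
C'_q(n,t,w,e)\le A_q(m,2e+1,w),\qquad C_q(n,t,w,e)\le\sum_{v\le w}A_q(m,2e+1,v).
\end{equation}
For $e=0$ these bounds are in~\cite{CEKVW}. We also need the Plotkin bound. Put
\[
\beta_q(p):=1-(1-p)^2-\frac{p^2}{q-1}=2p-\frac{q}{q-1}p^2.
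\]
This function is concave on $[0,1]$ and has its maximum at $p=1-1/q$.

\begin{lemma}[Plotkin bound]\label{lem-plotkin}
If $b$ words in $Q^m$ have average weight $pm$ and pairwise distances at least $d$, then $(1-1/b)d\le m\beta_q(p)$.
\end{lemma}

\begin{proof}
Choose two of the words independently and uniformly. Their expected distance is at least $(1-1/b)d$. If a proportion $p_j$ of the words is nonzero in coordinate $j$, then the two words differ there with probability at most $\beta_q(p_j)$, by Cauchy--Schwarz. Sum over $j$ and use concavity.
\end{proof}

\section{A Gilbert--Varshamov bound for LPECC codes}\label{sec-gv}

In this section we prove the following bound, which is uniform in all parameters.

\begin{theorem}\label{thm-gv}
There is an absolute constant $c$ such that, for all integers $q\ge2$, $w\ge1$ and $t,e\ge0$ with $t+w\le n$,
\[
C_q(n,t,w,e)\ge C'_q(n,t,w,e)\ge(qn)^{-c}\,4^{-\sqrt{\log\binom nt}}\cdot\frac{S_q(n-t,w)}{V_q(n-t,w,e)}.
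\]
\end{theorem}

\begin{remark}\label{rmk-barrier}
For fixed $q$, the factor in front is $2^{-O(\sqrt n)}$. Hence Theorem~\ref{thm-gv} and~\eqref{eq-upper} give
\[
2^{-O(\sqrt n)}\max_{v\le\min\{w,m\}}\frac{S_q(m,v)}{V_q(m,v,e)}\ \le\ C_q(n,t,w,e)\ \le\ (m+1)\max_{v\le\min\{w,m\}}A_q(m,2e+1,v).
\]
So if LPECC codes exceed the left side by a factor $2^{\Omega(n)}$, then some ordinary constant-weight codes exceed the GV bound by such a factor. For $q=2$ no such codes are known to us.
\end{remark}

We first explain the idea for $q=2$ and $w=m/2$. Each message receives many random words of weight $n/2$, which we call \emph{centres}. The encoder picks a centre $\bm u$ with half of its hot coordinates nonzero and sends $\bm u\setminus T$. We would like $\bm u\setminus T$ and $\bm u'\setminus T'$ to be at distance about $m/2$. But $T$ and $T'$ may both avoid $\supp(\bm u)\cap\supp(\bm u')$, and the distance then falls to about $n/2-t$. An encoder cannot prevent its hot set from being badly placed with respect to the centre of another message. However, a given hot set is badly placed for only a few centres, and the distance is large enough as soon as \emph{one} of $T,T'$ is well placed. We therefore fix a tournament on the centres, and require the encoder to choose a centre that beats all those for which its hot set is badly placed. Two centres cannot beat each other, so the bad case never occurs.

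The first lemma makes this precise. The second chooses the weight $w+a$ of the centres so that only a polynomial factor is lost.

\begin{lemma}\label{lem-tournament}
Let $a\ge0$, $A,B\ge1$ and $\U\subset Q^n$. Suppose that for each $T\in\binom{[n]}t$ there is a set $\U_T\subset\U$ with $|\U_T|\ge A$ such that every $\bm u\in\U_T$ satisfies the following:
\begin{enumerate}[(a)]
\item $|\bm u\setminus T|=w$ and $d(\bm u,\bm u\setminus T)\le a$;
\item at most $B$ words of $\U$ are within distance $2e+a$ of $\bm u\setminus T$.
\end{enumerate}
Then
\[
C'_q(n,t,w,e)\ge\frac{A}{4^{\ell+1}LB},\qquad\text{where}\quad\ell=\sqrt{\log\left(8\tbinom nt\right)},\quad L=\ln\left(4|\U|\tbinom nt\right).
\]
\end{lemma}

\begin{lemma}\label{lem-volume}
Under the assumptions of Theorem~\ref{thm-gv}, there is an integer $a$ with $0\le a\le t$ such that
\[
\sum_{2i+j\le2e}c_{ij}\binom{n-w}{a+i}\le(qn)^{O(1)}\binom ta V_q(m,w,e),
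\]
where the implied constant is absolute.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-gv} assuming Lemmas~\ref{lem-tournament} and~\ref{lem-volume}]
Take $a$ from Lemma~\ref{lem-volume}. Let $\U$ consist of all words of weight $w+a$ in $Q^n$, and let $\U_T$ consist of those with exactly $a$ nonzero coordinates in $T$. Then (a) holds, and
\[
|\U_T|=A:=\binom ta(q-1)^aS_q(m,w).
\]
Let $|\bm x|=w$ and $\bm u'\in\U$. Suppose that, on $\supp(\bm x)$, the word $\bm u'$ has $i$ zeros and $j$ nonzero symbols different from those of $\bm x$. Then $\bm u'$ has $a+i$ nonzero symbols outside $\supp(\bm x)$, and $d(\bm x,\bm u')=2i+j+a$. So (b) holds with
\[
B:=(q-1)^a\sum_{2i+j\le2e}c_{ij}\binom{n-w}{a+i}.
\]
By Lemma~\ref{lem-volume}, $A/B\ge(qn)^{-O(1)}S_q(m,w)/V_q(m,w,e)$. Moreover, $L=O(n\log q)$ and $\ell\le\sqrt3+\sqrt{\log\binom nt}$. The theorem now follows from Lemma~\ref{lem-tournament}.
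\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-tournament}]
Set
\[
b=\left\lfloor\frac{A}{2^{2\ell+1}LB}\right\rfloor,\qquad K=\left\lceil\frac{2^\ell L|\U|}{A}\right\rceil.
\]
The words $\bm u\setminus T$, with $T\in\binom{[n]}t$ and $\bm u\in\U_T$, form a code with one codeset. This proves the lemma if $b=0$. If $b\ge1$, then $b\ge A/(4^{\ell+1}LB)$, so it suffices to construct a code of size $b$. Since $A\le|\U|$ and $L>1$, we have $K\le2^{\ell+1}L|\U|/A$. Therefore
\begin{equation}\label{eq-parameters}
b\le|\U|\qquad\text{and}\qquad bKB/|\U|\le2^{-\ell}.
\end{equation}

Regard $W=[b]\times[K]$ as an array with $b$ rows. For each $v\in W$, choose a centre $\bm u_v\in\U$ uniformly and independently. Independently of the centres, choose a uniformly random tournament on $W$. Call $v$ \emph{good for $T$} if $\bm u_v\in\U_T$ and $v$ beats every $v'$ in another row such that
\[
d(\bm u_v\setminus T,\bm u_{v'})\le2e+a.
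\]
Define
\[
\PP_i=\left\{\bm u_v\setminus T:\ T\in\tbinom{[n]}t,\ v\text{ is in row }i\text{ and is good for }T\right\}.
\]
All these words have weight $w$.

\begin{claim}\label{claim-distance}
Words in different codesets are at distance at least $2e+1$.
\end{claim}

\begin{proof}
Let $v$ and $v'$ be in different rows and be good for $T$ and $T'$, respectively. By symmetry we may assume that $v'$ beats $v$. Since $v$ is good for $T$ and does not beat $v'$, we have $d(\bm u_v\setminus T,\bm u_{v'})>2e+a$. By (a), $d(\bm u_{v'},\bm u_{v'}\setminus T')\le a$. The triangle inequality gives $d(\bm u_v\setminus T,\bm u_{v'}\setminus T')>2e$.
\end{proof}

It remains to show that, with positive probability, each row has a good element for each $T$. For $\bm u'\in\U$, let $g_T(\bm u')\in[0,1]$ be the proportion of $\bm u\in\U_T$ with $d(\bm u\setminus T,\bm u')\le2e+a$. Put $G_T=\sum_{v\in W}g_T(\bm u_v)$.

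\begin{claim}\label{claim-short}
With probability at least $1/2$, we have $G_T\le\ell$ for all $T\in\binom{[n]}t$.
\end{claim}

\begin{proof}
By (b) and double counting, $\EE g_T(\bm u_v)\le B/|\U|$. For $g\in[0,1]$, convexity gives $2^{\ell g}\le1+2^\ell g$. Hence, by independence and~\eqref{eq-parameters},
\[
\EE\,2^{\ell G_T}\le\left(1+2^\ell B/|\U|\right)^{bK}\le\exp(1)<4.
\]
Markov's inequality gives $\Pr(G_T>\ell)<4\cdot2^{-\ell^2}=1/(2\binom nt)$. Now sum over $T$.
\end{proof}

\begin{claim}\label{claim-good}
For each $i$ and $T$, the probability that $G_T\le\ell$ and no element of row $i$ is good for $T$ is at most $\exp(-L)$.
\end{claim}

\begin{proof}
Condition on the centres outside row $i$. We may assume that their contribution to $G_T$ is at most $\ell$, since otherwise the event cannot occur. For $\bm u\in\U_T$, let $N(\bm u)$ be the number of $v'$ outside row $i$ with $d(\bm u\setminus T,\bm u_{v'})\le2e+a$. The average of $N(\bm u)$ over $\U_T$ equals that contribution, so it is at most $\ell$. By Jensen's inequality, each element $v$ of row $i$ is good for $T$ with conditional probability
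\[
\frac1{|\U|}\sum_{\bm u\in\U_T}2^{-N(\bm u)}\ge\frac{A}{|\U|}\,2^{-\ell}.
\]
This event depends only on $\bm u_v$ and on the edges between $v$ and the other rows. The $K$ events for row $i$ are therefore conditionally independent. They all fail with probability at most $\exp(-KA2^{-\ell}/|\U|)\le\exp(-L)$.
\end{proof}

By Claims~\ref{claim-short} and~\ref{claim-good}, the probability that some row has no good element for some $T$ is at most
\[
\frac12+b\binom nt\exp(-L)\le\frac34.
\]
For any outcome outside this event, Claim~\ref{claim-distance} shows that $\PP_1,\dots,\PP_b$ is an $(n,t,w,e)_q$-CPECC code.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-volume}]
Put $N=m-w$ and $\xi(x)=x\log x$, with $\xi(0)=0$. Let $\Delta$ be the compact convex set of real pairs $(i,j)$ satisfying $i,j\ge0$, $i+j\le w$ and $2i+j\le2e$. Define
\begin{align*}
\varphi(i,j)&=\xi(w)-\xi(i)-\xi(j)-\xi(w-i-j)+i\log(q-1)+j\log(q-2),\\
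\chi(i)&=\xi(N)-\xi(i)-\xi(N-i)\qquad(0\le i\le N).
\end{align*}
When $q=2$, we also require $j=0$ in $\Delta$ and omit the last term of $\varphi$. The standard entropy estimates for multinomial coefficients give, at integer points,
\begin{equation}\label{eq-types}
\frac{2^{\varphi(i,j)}}{(w+1)^2}\le c_{ij}\le2^{\varphi(i,j)},\qquad\binom Ni\ge\frac{2^{\chi(i)}}{N+1}.
\end{equation}

Let $\Gamma$ be the maximum of $\varphi(i,j)+\chi(i)$ over $(i,j)\in\Delta$ with $i\le N$. Round both coordinates of a maximizer down. All constraints remain valid, and each argument of $\xi$ moves by at most $2$ within $[0,n]$. So the value changes by $O(\log(qn))$. The corresponding term of~\eqref{eq-V}, together with~\eqref{eq-types}, shows that
\begin{equation}\label{eq-Gamma}
2^\Gamma\le(qn)^{O(1)}V_q(m,w,e).
\end{equation}

Next consider
\[
\Phi(i,j,y)=\varphi(i,j)+N\log(1+2^y)-iy\qquad((i,j)\in\Delta,\ y\in\mathbb R).
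\]
This function is continuous, concave in $(i,j)$ and convex in $y$. Its infimum over $y$ is $\varphi(i,j)+\chi(i)$ if $i\le N$, and $-\infty$ otherwise. Since $\Delta$ is compact, the minimax theorem~\cite{Sion} gives
\[
\inf_y\max_\Delta\Phi=\max_\Delta\inf_y\Phi=\Gamma.
\]
Fix $y$ with $\max_\Delta\Phi\le\Gamma+1$, and let $z=2^y$. Choose $a\in\{0,\dots,t\}$ so that $\binom taz^a$ is a largest term in the expansion of $(1+z)^t$. Then $(1+z)^tz^{-a}\le(t+1)\binom ta$. Since $n-w=N+t$, every integer point of $\Delta$ satisfies
\[
c_{ij}\binom{n-w}{a+i}\le2^{\varphi(i,j)}\,\frac{(1+z)^{N+t}}{z^{a+i}}=2^{\Phi(i,j,y)}\,\frac{(1+z)^t}{z^a}\le2^{\Gamma+1}(t+1)\binom ta.
\]
There are at most $(w+1)^2$ such points. Summing over them and applying~\eqref{eq-Gamma} proves the lemma.
\end{proof}

\section{Zero-rate thresholds}\label{sec-threshold}

We first put Theorem~\ref{thm-gv} in a form that shows when it is exponentially large.

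\begin{corollary}\label{cor-hoeffding}
Fix $q\ge2$. If $1\le w\le m$ and $2e\le m\beta_q(w/m)$, then
\[
\ln C'_q(n,t,w,e)\ge\frac2m\bigl(m\beta_q(w/m)-2e\bigr)^2-O(\sqrt n).
\]
\end{corollary}

\begin{proof}
Fix $\bm x\in Q^m$ of weight $w$. Let $\bm y\in Q^m$ have independent coordinates, each zero with probability $1-w/m$ and otherwise uniform on $Q\setminus\{0\}$. Then $\EE d(\bm x,\bm y)=m\beta_q(w/m)$ and $\Pr(|\bm y|=w)\ge1/(m+1)$. By Hoeffding's inequality,
\[
\frac{V_q(m,w,e)}{S_q(m,w)}=\Pr\bigl(d(\bm x,\bm y)\le2e\bigm||\bm y|=w\bigr)\le(m+1)\exp\left(-\frac2m\bigl(m\beta_q(w/m)-2e\bigr)^2\right).
\]
Now apply Theorem~\ref{thm-gv}.
\end{proof}

\subsection{The threshold of LPECC codes}

For $0\le\tau<1$ and $0<\omega\le1$, put
\begin{equation}\label{eq-threshold}
\sigma=1-\tau,\qquad p^*=\min\left\{\frac\omega\sigma,\,1-\frac1q\right\},\qquad\eps_q^*(\tau,\omega)=\frac\sigma2\,\beta_q(p^*).
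\end{equation}
For $q=2$ this is the number $\eps^*$ of the introduction.

\begin{theorem}\label{thm-threshold}
Fix $q\ge2$, $0\le\tau<1$, $0<\omega\le1$ and $\eps\ge0$. Write $\eps^*=\eps_q^*(\tau,\omega)$ and $b_n=C_q(n,\lfloor\tau n\rfloor,\lfloor\omega n\rfloor,\lfloor\eps n\rfloor)$.
\begin{enumerate}[(a)]
\item If $\eps<\eps^*$, then $\liminf_{n\to\infty}\frac1n\ln b_n\ge8(\eps^*-\eps)^2/\sigma>0$.
\item If $\eps>\eps^*$, then $b_n\le\eps/(\eps-\eps^*)$ for all large $n$.
\item If $\eps=\eps^*$, then $b_n=2^{o(n)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t=\lfloor\tau n\rfloor$, $w=\lfloor\omega n\rfloor$ and $e=\lfloor\eps n\rfloor$.

(a) Apply Corollary~\ref{cor-hoeffding} with the weight $v=\min\{w,\lfloor(1-1/q)m\rfloor\}$. We have $m/n\to\sigma$ and $v/m\to p^*$, so $m\beta_q(v/m)-2e=(2\eps^*-2\eps+o(1))n$. This gives the stated bound.

(b) A projected code has average weight at most $w$. By Lemma~\ref{lem-plotkin},
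\[
(1-1/b_n)(2e+1)\le m\beta_q\bigl(\min\{w/m,1-1/q\}\bigr)=(2\eps^*+o(1))n.
\]
Let $b_0=\lfloor\eps/(\eps-\eps^*)\rfloor+1$. Since $(1-1/b_0)\eps>\eps^*$, we must have $b_n<b_0$ for large $n$.

(c) Fix $0<\gamma<\sigma$. In a projected code, at least $b_nq^{-\gamma n}$ words agree in the first $\lfloor\gamma n\rfloor$ coordinates. Deleting these coordinates leaves a code of length $(\sigma-\gamma+o(1))n$, with weights at most $w$ and distance at least $2e+1$. By~\eqref{eq-threshold}, $\eps_q^*(\tau+\gamma,\omega)<\eps_q^*(\tau,\omega)=\eps$. The argument in (b) shows that this code has bounded size. Thus $b_n=O(q^{\gamma n})$ for every such $\gamma$.
\end{proof}

For binary codes the rate given by Theorem~\ref{thm-gv} has a closed form.

\begin{corollary}\label{cor-binary}
In the notation of Theorem~\ref{thm-threshold}, let $q=2$ and $\eps<\eps^*$. Then
\[
\liminf_{n\to\infty}\frac{\log b_n}{n}\ge\sigma\left[H(p^*)-p^*H\left(\frac{\eps}{\sigma p^*}\right)-(1-p^*)H\left(\frac{\eps}{\sigma(1-p^*)}\right)\right].
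\]
When $\omega\ge\sigma/2$, the right side equals $\sigma\bigl(1-H(2\eps/\sigma)\bigr)$.
\end{corollary}

\begin{proof}
Take $v$ as in the proof of Theorem~\ref{thm-threshold}(a). For large $n$ we have $e\le v(m-v)/m$. The function $h(i)=vH(i/v)+(m-v)H(i/(m-v))$ increases on $[0,v(m-v)/m]$. Hence $V_2(m,v,e)\le(e+1)2^{h(e)}$, and Theorem~\ref{thm-gv} gives the result.
\end{proof}

For example, suppose that $30\%$ of the wires are hot and at most $20\%$ may switch. Then a positive rate is possible exactly when the fraction of errors is below $1/7$. At these values of $\tau$ and $\omega$, the construction from codes of weight $w+t$ has rate zero even without errors.

\subsection{The threshold of write-once memories}

In a write-once memory (WOM), introduced by Rivest and Shamir~\cite{RS}, each of $n$ cells starts at $0$ and may only change from $0$ to $1$. Error-correcting WOM codes were studied in~\cite{ZC,YSVW}, and the connection between cooling codes and WOM codes is described in~\cite{CEKVW}.

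We use the following model. In each of $k$ successive writes, the encoder sees the current state and stores one of $b$ messages. The decoder knows the number of the write. It must recover the latest message from any word within distance $e$ of the state. The errors occur in reading and do not alter the state. Let $W(n,k,e)$ be the largest possible $b$, and define
\[
\eps_0=\tfrac12,\qquad\eps_{k+1}=\eps_k(1-\eps_k).
\]
Thus $\eps_1=1/4$, $\eps_2=3/16$, $\eps_3=39/256$, and $\eps_k\sim1/k$.

\begin{theorem}\label{thm-wom}
Fix $k\ge1$. If $0\le\eps<\eps_k$, then $W(n,k,\lfloor\eps n\rfloor)=2^{\Omega(n)}$. If $\eps>\eps_k$, then $W(n,k,\lfloor\eps n\rfloor)\le\eps/(\eps-\eps_k)$ for all large $n$.
\end{theorem}

\begin{proof}
Let $e=\lfloor\eps n\rfloor$ and $\sigma_j=\eps_k/\eps_{k-j}$ for $0\le j\le k$. Then $\sigma_0=1$, and for $1\le j\le k$,
\begin{equation}\label{eq-wom}
\frac{\sigma_j}{\sigma_{j-1}}=1-\eps_{k-j}\ge\frac12,\qquad\sigma_j\left(1-\frac{\sigma_j}{\sigma_{j-1}}\right)=\eps_k.
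\end{equation}

Suppose that $\eps<\eps_k$, and let $m_j=\lfloor\sigma_jn\rfloor$. We keep exactly $m_j$ cells at zero after write $j$. For this write, use a binary $(n,n-m_{j-1},m_j,e)$-CPECC code. Take the cells already set to $1$ as the hot set, and store the complement of the chosen codeword. This is a legal write, and $e$ errors can be corrected. By~\eqref{eq-wom}, $m_{j-1}\beta_2(m_j/m_{j-1})=(2\eps_k+o(1))n$. So Corollary~\ref{cor-hoeffding} provides exponentially many messages for each write.

Now suppose that $\eps>\eps_k$, that $n$ is large, and that there is a code with $b=\lfloor\eps/(\eps-\eps_k)\rfloor+1$ messages. Assume that a state with at most $\sigma_{j-1}n$ zeros can be reached after $j-1$ writes; this holds for $j=1$. Consider the $b$ states obtained from it in write $j$, and let $xn$ be their average number of zeros. Their complements are supported on a common set of at most $\sigma_{j-1}n$ cells and have pairwise distances at least $2e+1$. By Lemma~\ref{lem-plotkin},
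\[
x\left(1-\frac{x}{\sigma_{j-1}}\right)\ge\left(1-\frac1b\right)\frac{2e+1}{2n}>\eps_k.
\]
By~\eqref{eq-wom}, the left side is at most $\eps_k$ for $x\ge\sigma_j$. Hence $x<\sigma_j$, and a state with at most $\sigma_jn$ zeros can be reached after $j$ writes. By induction, the displayed inequality holds for $j=k$. But $\sigma_{k-1}=4\eps_k$, so its left side is then at most $\eps_k$, a contradiction.
\end{proof}

\section{Explicit LPECC codes up to the threshold}\label{sec-explicit}

We now reach the threshold with efficient algorithms. The tournament in this section has constant size.

\begin{theorem}\label{thm-explicit}
Fix $q\ge2$, $0\le\tau<1$, $0<\omega\le1$ and $0\le\eps<\eps_q^*(\tau,\omega)$. For all large $n$ there is an $(n,\lfloor\tau n\rfloor,\lfloor\omega n\rfloor,\lfloor\eps n\rfloor)_q$-LPECC code of size $2^{\Omega(n)}$ that can be constructed, encoded and decoded from $\lfloor\eps n\rfloor$ errors in deterministic time polynomial in $n$.
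\end{theorem}

\subsection{Pseudorandom centres}

We use two known algorithmic results.
\begin{itemize}
\item The field $\F_{2^h}$ can be constructed, and the roots in it of a polynomial of bounded degree can be found, in deterministic time polynomial in $h$~\cite{Sho,Ber}.
\item Given $N_0$ distinct points of $\F_{2^r}\times\F_{2^r}$, all polynomials of degree less than $K$ whose graphs contain more than $\sqrt{KN_0}$ of them can be found in deterministic time polynomial in $N_0$ and $2^r$~\cite{GS}.
\end{itemize}
The next lemma is a standard consequence of list decoding of concatenated codes; compare~\cite{GS2}. We prove it in the form that we need.

\begin{lemma}\label{lem-list}
Fix $0<\eta<1$. For all large $n$, one can construct in polynomial time a linear map $G:\F_2^{2h}\to\F_2^n$ with $h=\Omega(n)$ and the following property. For every $A\subset[n]$, the set
\[
\Lambda(A)=\Bigl\{v\in\F_2^{2h}:\ \Bigl|\sum_{j\in A}(-1)^{G(v)_j}\Bigr|>\eta n\Bigr\}
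\]
has at most $2/\eta^2$ elements and can be computed in polynomial time.
\end{lemma}

\begin{proof}
Suppose that $M$ vectors in $\{\pm1\}^s$ have pairwise inner products at most $\delta s$ in absolute value. Suppose also that each has inner product at least $\theta s$, in absolute value, with the indicator vector of a fixed set. Choose signs to make the latter inner products positive and apply Cauchy--Schwarz to the signed sum. This gives
\begin{equation}\label{eq-johnson}
M(\theta^2-\delta)\le1.
\end{equation}

Let $r=\lceil\log n\rceil$, $\delta=\eta^2/8$ and $n_1=\lceil2(r+1)/\delta^2\rceil$. Choose $\zeta_1,\dots,\zeta_{n_1}\in\F_2^r$ in turn, at step $s$ minimizing
\[
\sum_{u\in\F_2^r\setminus\{0\}}\cosh\Bigl(\delta\sum_{j\le s}(-1)^{u\cdot\zeta_j}\Bigr).
\]
A uniform choice would multiply this sum by $\cosh\delta\le\exp(\delta^2/2)$ on average. So its final value is at most $2^r\exp(n_1\delta^2/2)$. It follows that $|\sum_j(-1)^{u\cdot\zeta_j}|\le\delta n_1$ for all $u\ne0$. We use $u\mapsto(u\cdot\zeta_j)_{j\le n_1}$ as the inner code.

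The outer code is a Reed--Solomon code over $\F_{2^r}$ of length $N=\lfloor n/n_1\rfloor$ and dimension $K=2\lfloor\eta^4N/200\rfloor$. Let $G$ be the concatenated encoding, padded with zeros to length $n$. Then $h=Kr/2=\Omega(n)$. For $v\ne0$ and large $n$,
\[
\Bigl|\sum_{j\in[n]}(-1)^{G(v)_j}\Bigr|\le\delta n+Kn_1+n_1\le\eta^2n/2.
\]
By linearity and~\eqref{eq-johnson}, $|\Lambda(A)|\le2/\eta^2$.

To compute $\Lambda(A)$, list for each of the $N$ blocks the symbols whose inner encoding, written with signs, has sum of absolute value more than $\eta n_1/2$ on the part of $A$ in that block. By~\eqref{eq-johnson}, each list has at most $8/\eta^2$ symbols. If $v\in\Lambda(A)$, then its outer symbol is listed in at least $\eta N/2-1$ blocks. For large $n$ this exceeds $\sqrt{8KN/\eta^2}$. The algorithm of~\cite{GS} therefore produces a list containing $\Lambda(A)$, and we test each candidate.
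\end{proof}

Now fix the parameters of Theorem~\ref{thm-explicit}. For a map $\psi:\F_2^k\to Q$, write
\[
\pi(c)=2^{-k}|\psi^{-1}(c)|,\qquad p=1-\pi(0),\qquad\beta=1-\sum_{c\in Q}\pi(c)^2.
\]
Let $\pi$ approximate the distribution that spreads a mass slightly less than $p^*$ equally over the nonzero symbols. By~\eqref{eq-threshold} and continuity, we can fix $k$, $\psi$ and $0<\gamma<1$ such that
\begin{equation}\label{eq-slack}
\sigma p+\gamma<\omega\qquad\text{and}\qquad2\eps+3\gamma<\sigma\beta.
\end{equation}
Take $G$ from Lemma~\ref{lem-list} with $\eta=\gamma/(q4^k)$. Put $\F=\F_{2^h}$, identify $\F_2^{2h}$ with $\F\times\F$, and identify $\F_2^k$ with a fixed subspace of $\F$. For $x\in\F$ and $j\in[n]$, the map $\alpha\mapsto G(\alpha x,\alpha x^3)_j$ is linear on $\F_2^k$. So there is a unique $z_j^x\in\F_2^k$ with
\[
\alpha\cdot z_j^x=G(\alpha x,\alpha x^3)_j\qquad\text{for all }\alpha\in\F_2^k.
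\]
Define the centre $\bm u^x\in Q^n$ by $u_j^x=\psi(z_j^x)$. As in double-error-correcting BCH codes, the purpose of the cubes is that a sum of two terms nearly determines them.

\begin{lemma}\label{lem-exceptional}
For every $A\subset[n]$, one can compute in polynomial time a set $E(A)\subset\F$ with at most $2\cdot4^{k+1}/\eta^2$ elements such that
\begin{enumerate}[(a)]
\item if $x\notin E(A)$ and $c\in Q$, then $|\{j\in A:u_j^x=c\}|$ is within $\gamma n/q$ of $\pi(c)|A|$;
\item if $x,x'\notin E(A)$ and $x\ne x'$, then $|\{j\in A:u_j^x\ne u_j^{x'}\}|$ is within $\gamma n$ of $\beta|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E(A)$ consist of those $x$ for which at least one of the following holds:
\begin{itemize}
\item $(\alpha x,\alpha x^3)\in\Lambda(A)$ for some nonzero $\alpha\in\F_2^k$;
\item $(\alpha x+\alpha'x',\alpha x^3+\alpha'x'^3)\in\Lambda(A)$ for some $x'\ne x$ and some nonzero $\alpha,\alpha'\in\F_2^k$.
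\end{itemize}
Fix $(v_1,v_2)\in\Lambda(A)$ and the coefficients. In the first case, $x=v_1/\alpha$. In the second case, substituting $x'=(v_1+\alpha x)/\alpha'$ gives
\[
\alpha(\alpha+\alpha')^2x^3+\alpha^2v_1x^2+\alpha v_1^2x+v_1^3+\alpha'^2v_2=0.
\]
If $\alpha\ne\alpha'$, the cubic coefficient is nonzero. If $\alpha=\alpha'$, then $v_1=\alpha(x+x')\ne0$, so the quadratic coefficient is nonzero. In either case there are at most three solutions. Thus $|E(A)|\le(2^k+3\cdot4^k)|\Lambda(A)|\le2\cdot4^{k+1}/\eta^2$, and $E(A)$ can be computed by root finding.

Write the indicator function of $\psi^{-1}(c)$ as $z\mapsto\sum_\alpha f_c(\alpha)(-1)^{\alpha\cdot z}$, where $f_c(0)=\pi(c)$ and $|f_c(\alpha)|\le1$. The count in (a) equals
\[
\sum_\alpha f_c(\alpha)\sum_{j\in A}(-1)^{G(\alpha x,\alpha x^3)_j}.
\]
The term $\alpha=0$ is $\pi(c)|A|$, and every other term has absolute value at most $\eta n$. This proves (a), since $2^k\eta\le\gamma/q$. Similarly, the number of $j\in A$ with $u_j^x=u_j^{x'}$ equals
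\[
\sum_{c\in Q}\sum_{\alpha,\alpha'}f_c(\alpha)f_c(\alpha')\sum_{j\in A}(-1)^{G(\alpha x+\alpha'x',\,\alpha x^3+\alpha'x'^3)_j}.
\]
The terms with $\alpha=\alpha'=0$ sum to $(1-\beta)|A|$. Since $x,x'\notin E(A)$ and $x\ne x'$, every other term has absolute value at most $\eta n$. There are fewer than $q4^k$ such terms, which proves (b).
\end{proof}

\subsection{Encoding and decoding}

Let $t=\lfloor\tau n\rfloor$, $w=\lfloor\omega n\rfloor$ and $e=\lfloor\eps n\rfloor$. For $T\in\binom{[n]}t$, put $F(T)=E(T)\cup E([n]\setminus T)$. Its size is at most the constant $D=\lceil4^{k+2}/\eta^2\rceil$.

Following Erd\H{o}s~\cite{Erd}, fix a tournament on $\{0,1\}^s$ in which, for every set of at most $D$ vertices, some vertex outside the set beats all its members. A random tournament fails to have this property with probability at most $\binom{2^s}{D}(1-2^{-D})^{2^s-D}$, which is less than $1$ for large $s$. The number $s$ does not depend on $n$, so the tournament can be found by exhaustive search. We regard the first $h-s$ bits of an element of $\F$ as its \emph{message} and the last $s$ bits as its \emph{tag}.

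\begin{construction}\label{con-explicit}
Let $\varrho=e+pt+\gamma n$.

\emph{Encoding.} Given a message and a hot set $T$, compute $F(T)$ and choose a tag that beats the tags of all its elements. Let $x\in\F$ consist of the message and this tag. Send $\bm c=\bm u^x\setminus T$.

\emph{Decoding.} Given $\bm y\in Q^n$, let $A_c=\{j:y_j=c\}$ for $c\in Q$, and compute
\[
\mathcal L=\Bigl\{x'\in\bigcup_{c\in Q}E(A_c):\ d(\bm y,\bm u^{x'})\le\varrho\Bigr\}.
\]
Output the message of the element of $\mathcal L$ whose tag beats the tags of all other elements of $\mathcal L$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm-explicit}]
There are $2^{h-s}=2^{\Omega(n)}$ messages, and all steps take polynomial time. The word $\bm c$ vanishes on $T$. No tag beats itself, so $x\notin F(T)$. By Lemma~\ref{lem-exceptional}(a) and~\eqref{eq-slack}, for large $n$,
\begin{equation}\label{eq-close}
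|\bm c|\le pm+\gamma n\le w\qquad\text{and}\qquad d(\bm c,\bm u^x)\le pt+\gamma n.
\end{equation}
Since $m\ge\sigma n$, the second inequality in~\eqref{eq-slack} gives
\begin{equation}\label{eq-gap}
pt+\beta m-2\gamma n-e>\varrho.
\end{equation}
Suppose now that $d(\bm y,\bm c)\le e$.

\begin{claim}\label{claim-in}
$x\in\mathcal L$.
\end{claim}

\begin{proof}
By~\eqref{eq-close}, $d(\bm y,\bm u^x)\le\varrho$. Suppose that $x$ lies in none of the sets $E(A_c)$. By Lemma~\ref{lem-exceptional}(a), the number of coordinates where $\bm y$ and $\bm u^x$ agree is at most
\[
\sum_{j\in[n]}\pi(y_j)+\gamma n\le\sum_{j\in[n]}\pi(c_j)+e+\gamma n.
\]
The same lemma, applied to $[n]\setminus T$, gives $\sum_j\pi(c_j)\le(1-p)t+(1-\beta)m+\gamma n$. Hence $d(\bm y,\bm u^x)\ge pt+\beta m-2\gamma n-e$. By~\eqref{eq-gap} this exceeds $\varrho$, a contradiction.
\end{proof}

\begin{claim}\label{claim-others}
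$\mathcal L\setminus\{x\}\subset F(T)$.
\end{claim}

\begin{proof}
Let $x'\notin F(T)$ with $x'\ne x$. By Lemma~\ref{lem-exceptional}(a), the words $\bm c$ and $\bm u^{x'}$ differ in at least $pt-\gamma n$ coordinates of $T$. By Lemma~\ref{lem-exceptional}(b), they differ in at least $\beta m-\gamma n$ coordinates outside $T$. So $d(\bm y,\bm u^{x'})\ge pt+\beta m-2\gamma n-e>\varrho$, and $x'\notin\mathcal L$.
\end{proof}

By Claims~\ref{claim-in} and~\ref{claim-others}, $x$ belongs to $\mathcal L$ and its tag beats the tags of all other elements of $\mathcal L$. In a tournament at most one element can have this property, so the decoder returns the correct message.

Take as the codeset of a message all words that the encoder sends for it as $T$ varies. Since the decoder corrects every pattern of at most $e$ errors, words in different codesets are at distance at least $2e+1$. These codesets form the required LPECC code.
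\end{proof}

\section{Concluding remarks}\label{sec-conclusion}

We determined the zero-rate threshold of LPECC codes over every alphabet, reached it with efficient codes, and showed that LPECC codes attain the GV bound for length $n-t$. We did not determine the optimal rate below the threshold. For $\tau=0$ that question contains the classical problem of the optimal rate of ordinary codes. By Remark~\ref{rmk-barrier}, our lower bound gives the optimal rate wherever the GV bound for constant-weight codes is asymptotically tight.

Three questions seem natural. First, is the upper bound~\eqref{eq-upper} always tight up to a factor $2^{o(n)}$, regardless of whether the GV bound is? Second, let $q=2$, $\omega\ge(1-\tau)/2$ and $\eps=\eps^*-\gamma$. The optimal rate is $\Omega(\gamma^2)$ by Theorem~\ref{thm-threshold}, and it is $O(\gamma^2\log(1/\gamma))$ by the linear programming bound~\cite{MRRW} applied to a projected code. For fixed $\tau>0$, can the freedom to choose the hot wires be used to remove the logarithm? Third, we made no attempt to optimize the rate in Theorem~\ref{thm-explicit}. How close to Corollary~\ref{cor-binary} can efficient codes come?

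\end{document}
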